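\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\textup{(\alph{enumi})}}
\renewcommand{\labelenumi}{\theenumi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Np}{N^{1,p}}
\newcommand{\hNp}{\widehat{N}^{1,p}}
\newcommand{\hDp}{\widehat{D}^{p}}
\newcommand{\Xhat}{\widehat{X}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\setm}{\setminus}
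\newcommand{\vint}{\mathop{\rlap{\kern.15em--}\int}\nolimits}

\begin{document}
\title{Removable and isometrically removable sets\\ for Newtonian Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small {\bf Abstract}.
In a doubling metric measure space with a $p$-Poincar\'e inequality, $1\le p<\infty$, we prove that an arbitrary set of zero inner measure is removable for the Newtonian Sobolev space exactly when its complement supports a $p$-Poincar\'e inequality. Bj\"orn, Bj\"orn and Lahti obtained this for $p$-path almost open complements.

We also show that removable null sets are isometrically removable, i.e.\ leave minimal weak upper gradients unchanged, in two cases: for Borel sets in complete spaces, with no doubling or Poincar\'e assumptions, and for all null sets in weighted $\R^n$. The conclusion fails for a non-Borel null set in a compact Ahlfors regular space with a $1$-Poincar\'e inequality, and for a nonmeasurable planar set. This answers two questions about extending Newtonian functions to the completion.

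\medskip\noindent
\emph{Key words and phrases}: Borel determinacy, Dirichlet space, Laakso space, minimal weak upper gradient, Newtonian space, noncomplete metric space, Poincar\'e inequality, removable set.

\medskip\noindent
Mathematics Subject Classification (2020): Primary: 46E36; Secondary: 03E15, 30L99, 31E05, 46E35.}

\section{Introduction}

Upper gradients give Sobolev spaces on any subset $X$ of a metric measure space $Y$, with functions tested only along the curves that stay in $X$. Even if $E=Y\setm X$ has measure zero, passing from $Y$ to $X$ may destroy most curves. The Sobolev space can then grow, and the minimal $p$-weak upper gradient of a given function can drop. The set $E$ is \emph{removable} if the former does not happen, and \emph{isometrically removable} if neither does. Precise definitions are in Section~\ref{sect-ug}.

For $p>1$, Koskela~\cite[Theorem~C]{Kos} characterized the closed null sets in $\R^n$ that are removable for $W^{1,p}$ by a $p$-Poincar\'e inequality on the complement, see also Koskela--Shanmugalingam--Tuominen~\cite{KST}. Bj\"orn--Bj\"orn--Lahti~\cite[Theorems~1.1 and~5.4]{BBL} extended this to $p=1$, to metric spaces and to Dirichlet spaces. They assumed that $X$ is \emph{$p$-path almost open}, meaning that $\ga^{-1}(X)$ is the union of an open set and a null set for $p$-almost every curve $\ga$. This hypothesis makes the gradients in $X$ and $Y$ agree from the outset, and it is not necessary for removability, by \cite[Theorem~6.1]{BBL}. More recent papers, such as Lahti~\cite{Lahti}, Esmayli--Mishra~\cite{EM} and Lahti--Li~\cite{LL}, give capacitary or geometric sufficient conditions for removability. The related NED sets were studied without assuming closedness by Ntalampekos~\cite{Nt}.

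Our main result dispenses with the hypothesis in \cite{BBL}.

\begin{thm}\label{thm-main}
Let $1\le p<\infty$ and let $\mu$ be a doubling measure supporting a $p$-Poincar\'e inequality on $Y$. Let $X=Y\setm E$, where $E$ has zero inner measure. Among the statements
\begin{enumerate}
\item\label{a} $E$ is removable for the Sobolev space $\hNp(X)$,
\item\label{b} $E$ is removable for the Dirichlet space $\hDp(X)$,
\item\label{c} $E$ is isometrically removable for $\hNp(X)$,
\item\label{d} $E$ is isometrically removable for $\hDp(X)$,
\item\label{e} $X$ supports a $p$-Poincar\'e inequality with the same constants as $Y$,
\item\label{f} $X$ supports a $p$-Poincar\'e inequality,
\end{enumerate}
\ref{a}, \ref{b} and \ref{f} are always equivalent. All six are equivalent in each of the following cases:
\begin{itemize}
\item[\textup{(i)}] $X$ is a Borel subset of its completion, e.g.\ $Y$ is complete and $E$ is Borel;
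\item[\textup{(ii)}] $Y=\R^n$, $d\mu=w\,dx$ with a $p$-admissible weight $w$, and $\mu(E)=0$.
\end{itemize}
\end{thm}

Case (i) is an instance of a result which requires nothing of the geometry of $Y$.

\begin{thm}\label{thm-Borel}
Let $1\le p<\infty$, let $Y$ be any metric measure space as in Section~\ref{sect-ug}, and let $E=Y\setm X$ have zero inner measure. Then \ref{a} and \ref{b} are equivalent. If $X$ is a Borel subset of its completion, then \ref{a}--\ref{d} are equivalent.
\end{thm}

One would like all six statements to be equivalent for every null set in a complete doubling space with a Poincar\'e inequality. This is false. In (i) the word Borel cannot be replaced by measurable, and in (ii) zero measure cannot be replaced by zero inner measure.

\begin{thm}\label{thm-ex}
Let $0<\eps<1$. In each of the following two situations there are a set $E$, such that $X=Y\setm E$ supports a $1$-Poincar\'e inequality, and a Lipschitz function $u$, such that for all $p\ge1$,
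\[
g_{u,X}\le\eps\quad\text{and}\quad g_{u,Y}=1\quad\text{a.e.}
\]
\begin{itemize}
\item[\textup{(A)}] $Y$ is unweighted $\R^2$ and $E$ is nonmeasurable with zero inner measure.
\item[\textup{(B)}] $Y$ is a compact Ahlfors $3$-regular space, independent of $\eps$, which supports a $1$-Poincar\'e inequality, and $\mu(E)=0$.
\end{itemize}
Thus \ref{a}, \ref{b} and \ref{f} hold, \ref{c} and \ref{d} fail, and \ref{e} fails if $\eps$ is small.
\end{thm}

The extension theorems in Bj\"orn--Bj\"orn~\cite[Theorem~4.1]{BBnc} and \cite[Theorem~1.2]{BBL} extend $u$ from an open set $\Om$ in a noncomplete space to the completion, with $g_{\hat u}\le A_0g_u$. It was left open in \cite{BBL} whether $A_0>1$ is ever needed, and whether $\Om$ can be nonmeasurable in the completion. By Theorem~\ref{thm-ex}, with $\Om=X$, both answers are yes. For Borel $\Om$, on the other hand, one can always take $A_0=1$, see Corollary~\ref{cor-A0}.

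The equivalence of \ref{a}, \ref{b} and \ref{f} comes from a short localization argument in Section~\ref{sect-comp}. Isometric removability is harder, since one has to produce curves lying entirely in $X$, and the distance functions defined by such curves are not known to be measurable. For Borel sets we construct the curves from winning strategies in an infinite game, using Martin's determinacy theorem~\cite{Martin}. In $\R^n$ we instead combine the duality theorem of Ambrosio--Di Marino--Savar\'e~\cite{ADS} with a compactness argument of Allard~\cite{Allard} and De Philippis--Rindler~\cite{DPR}. Both proofs fill gaps in curves, a technique going back to Semmes (see Cheeger~\cite[Section~17]{Ch}) and developed by Bate--Li~\cite{BL} and Eriksson-Bique~\cite{EB}. The space in (B) is the product of an interval with a space of the kind constructed by Laakso~\cite{Laakso}. All proofs are in ZFC.

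\section{Upper gradients and Newtonian spaces}\label{sect-ug}

\emph{Throughout, $1\le p<\infty$ and $(Y,d)$ is a metric space carrying a measure $\mu$, which is the completion of a Borel measure and is positive and finite on balls. The set $E=Y\setm X$ has zero inner measure, i.e.\ all its measurable subsets are null sets.}

\medskip
Then $Y$ is separable and $X\subset Y\subset\Xhat$, where $\Xhat$ is the completion of $X$. As in \cite[Section~5]{BBL}, we give $X$ the measure $A\cap X\mapsto\mu(A)$, also denoted by $\mu$. A measurable (Borel) function on $X$ has a measurable (Borel) extension to $Y$, unique a.e., and we do not distinguish between the two. Lebesgue measure is denoted by $|\cdot|$ or $\Leb^n$. For the facts recalled below, see \cite{BB} and \cite{HKST}.

Curves are compact and rectifiable and, unless otherwise stated, nonconstant and parameterized by arc length. A family of curves has zero $p$-modulus if some Borel function $0\le\sigma\in L^p$ has infinite integral over each of them. This gives meaning to \emph{$p$-almost every curve}. Such a curve has zero length in any given null set. A Borel function $g\ge0$ is an \emph{upper gradient} of $u$ in $X$ if
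\begin{equation}\label{eq-ug}
|u(\ga(0))-u(\ga(l_\ga))|\le\int_\ga g\,ds
\end{equation}
for all curves $\ga\colon[0,l_\ga]\to X$, the left-hand side being $\infty$ if one of its terms is infinite. A measurable $g$ satisfying \eqref{eq-ug} for $p$-almost every curve is a \emph{$p$-weak upper gradient}.

The space $D^p(X)$ consists of the measurable, a.e.\ finite functions with an upper gradient in $L^p(X)$, and $\Np(X)=D^p(X)\cap L^p(X)$. Each $u\in D^p(X)$ is absolutely continuous on $p$-almost every curve. It has an a.e.\ minimal $p$-weak upper gradient $g_{u,X}$, which is an $L^p$-limit of upper gradients. We have $g_{u,X}=g_{v,X}$ a.e.\ on every set where $u-v$ or $u+v$ is constant, and $g_{uv,X}\le|u|g_{v,X}+|v|g_{u,X}$. Modulo equality a.e., $\Np(X)$ is a Banach space with norm $(\|u\|_{L^p}^p+\|g_{u,X}\|_{L^p}^p)^{1/p}$. The spaces $\hNp(X)$ and $\hDp(X)$ consist of the functions that agree a.e.\ with a function in $\Np(X)$ and $D^p(X)$, respectively. The same notation is used on $Y$, and clearly $g_{u,X}\le g_{u,Y}$ a.e.

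\begin{deff}
The set $E$ is \emph{removable} for $\hNp(X)$ if $\hNp(X)=\{u|_X:u\in\hNp(Y)\}$. It is \emph{isometrically removable} if in addition $g_{u,X}=g_{u,Y}$ a.e.\ for all $u\in\hNp(Y)$. The definitions for $\hDp(X)$ are analogous.
\end{deff}

Doubling and Poincar\'e conditions are global unless otherwise stated. Thus $X$ supports a \emph{$p$-Poincar\'e inequality} with constants $C$ and $\lambda$ if
\[
\vint_B|u-u_B|\,d\mu\le Cr\biggl(\vint_{\lambda B}g^p\,d\mu\biggr)^{1/p}
\]
for all balls $B=B(x,r)$ in $X$, all integrable $u$ on $\lambda B$ and all its ($p$-weak) upper gradients $g$. It suffices to test bounded $u\in\Np(X)$, by \cite[Lemma~2.6]{BBL}. A weight $w$, positive a.e., is \emph{$p$-admissible} if $w\,dx$ is doubling and supports a $p$-Poincar\'e inequality on $\R^n$.

We use the following part of \cite[Theorem~5.4 and Proposition~5.5]{BBL}. Under the assumptions of Theorem~\ref{thm-main},
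\begin{equation}\label{eq-known}
\text{\ref{c}}\Leftrightarrow\text{\ref{d}}\Rightarrow\text{\ref{e}}\Rightarrow\text{\ref{f}}\Rightarrow\text{\ref{b}}\Rightarrow\text{\ref{a}},
\end{equation}
and the last implication holds in every $Y$.

\section{Removability and comparable gradients}\label{sect-comp}

\begin{prop}\label{prop-comp}
Assume that $E$ is removable for $\hNp(X)$. Then there is $\La\ge1$ such that
\begin{equation}\label{eq-La}
g_{u,Y}\le\La g_{u,X}\quad\text{a.e.\ for every }u\in\Np(Y).
\end{equation}
Moreover, let $\La$ be any such constant. Let $u$ be measurable and a.e.\ finite on $X$, with a $p$-weak upper gradient $g$ in $X$ which is $p$-integrable on balls. Then $u$ agrees a.e.\ with a function having $\La g$ as a $p$-weak upper gradient in $Y$.
\end{prop}

\begin{proof}
Restriction is a bounded bijection between the two Banach spaces, so $\|v\|_{\Np(Y)}\le\La\|v\|_{\Np(X)}$ for some $\La$ and all $v\in\Np(Y)$. We localize this with a sawtooth function. Let $u\in\Np(Y)$, let $H$ be closed and bounded, and let $\eta\colon Y\to[0,1]$ be Lipschitz with bounded support and $\eta=1$ on $H$. Put $v_\eps=\eta\dist(u,\eps\mathbf Z)$, with $v_\eps=0$ where $u$ is infinite. Almost all of $H$ is covered by countably many sets on which $v_\eps-u$ or $v_\eps+u$ is constant. Hence $g_{v_\eps,Y}=g_{u,Y}$ a.e.\ in $H$. Also $|v_\eps|\le\eps\eta$ and $g_{v_\eps,X}\le\eta g_{u,X}+\eps g_{\eta,X}$. Letting $\eps\to0$ and then $\eta\searrow\chi_H$, we get
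\[
\int_Hg_{u,Y}^p\,d\mu\le\La^p\int_Hg_{u,X}^p\,d\mu,
\]
and \eqref{eq-La} follows by inner regularity.

For the second part, fix $x_0\in X$, let $B_k=B(x_0,k)$ and put
\[
u_k=(1-\dist(\,\cdot\,,B_k))_+\max\{-k,\min\{u,k\}\}\in\Np(X).
\]
Choose $\hat u_k\in\Np(Y)$ with $\hat u_k=u_k$ a.e. By \eqref{eq-La}, $g_{\hat u_k,Y}\le\La g$ a.e.\ in $B_k$. The function $\hat u=\limsup_{k}\hat u_k$ equals $u$ a.e. For $p$-almost every curve $\ga$ in $Y$, we have $\int_\ga g\,ds<\infty$, $\hat u$ is finite at some point of $\ga$, and for all large $k$ the pair $\hat u_k$, $\La g$ satisfies \eqref{eq-ug} on every subcurve of $\ga$. Thus $\hat u$ is finite on $\ga$, and the pair $\hat u$, $\La g$ satisfies \eqref{eq-ug}.
\end{proof}

\begin{proof}[Proof of the first parts of Theorems~\ref{thm-main} and~\ref{thm-Borel}]
Proposition~\ref{prop-comp} gives \ref{a} $\Rightarrow$ \ref{b}. Suppose that \ref{a} holds and that $Y$ supports a $p$-Poincar\'e inequality with constants $C$ and $\lambda$. Applying it to the extension of $u\in\Np(X)$ and using \eqref{eq-La}, we obtain the inequality on $X$ with constants $\La C$ and $\lambda$. So \ref{a} $\Rightarrow$ \ref{f}, and the converse implications are in \eqref{eq-known}.
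\end{proof}

Proposition~\ref{prop-comp} also shows that \ref{c} and \ref{d} hold whenever \ref{a} holds and \eqref{eq-La} is true with $\La=1$. This is what we prove in the next two sections.

\section{Isometric removability of Borel sets}\label{sect-Borel}

\emph{In this section $X$ is a Borel subset of $\Xhat$, and $\rho\colon Y\to[1,\infty]$ is lower semicontinuous and $p$-integrable on balls. Constant curves, parameterized on a nondegenerate interval, are also allowed.}

\medskip
Then $\mu(E)=0$, and every measurable subset of $X$ is, up to a null set, a countable union of compact sets. We call $\int_\ga\rho\,ds$ the \emph{cost} of $\ga$. It majorizes the length.

For a Borel function $\sigma\colon Y\to[0,\infty]$ in $L^p(Y)$, a curve $\ga$ is \emph{$\sigma$-regular} if $\int_\ga\sigma\,ds<\infty$ and $\sigma$ is finite at both endpoints. Almost every parameter value then splits $\ga$ into two $\sigma$-regular parts. A family of curves is \emph{exceptional}, with \emph{witness} $\sigma$, if it contains no $\sigma$-regular curve. Countably many exceptional families have a common witness, obtained by summing small multiples of their witnesses. Families of zero $p$-modulus are exceptional, and so is the family of curves with an endpoint in a given null set.

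For Borel sets $A,B\subset Y$, let $\Ga[A,B]$ consist of the curves in $\Ga$ that start in $A$ and end in $B$. We say that $\Ga$ \emph{joins} $A$ to $B$ if $\Ga[A,B]$ is not exceptional. There are Borel sets $\Ga^+A$ and $\Ga^-B$, unique up to null sets, such that
\begin{equation}\label{eq-adj}
\Ga\text{ joins $A$ to $B$}\iff\mu(\Ga^+A\cap B)>0\iff\mu(A\cap\Ga^-B)>0.
\end{equation}
Indeed, $Y\setm\Ga^+A$ is the largest set $B$, up to null sets, for which $\Ga[A,B]$ is exceptional, and $\Ga^-B$ is obtained symmetrically.

\begin{deff}
A \emph{link} $(\Ga,t)$, with \emph{budget} $t>0$, is a nonexceptional family $\Ga$ of curves in $Y$, each of cost less than $t$. A \emph{chain} is a finite sequence $\CC=((\Ga_i,t_i))_{i=1}^m$ of links. We put $|\CC|=\sum_it_i$ and $\CC^+A=\Ga_m^+\cdots\Ga_1^+A$, and say that $\CC$ \emph{joins} $A$ to $B$ if $\mu(\CC^+A\cap B)>0$.
\end{deff}

For a curve of cost less than $t$, the parameter values that split it into two parts of cost less than $t/2$ are called \emph{halving points}. They form a nonempty open interval.

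\begin{lem}\label{lem-split}
Let $(\Ga,t)$ be a link consisting of curves from $A$ to $B$. For each $\ga\in\Ga$, let $T_\ga$ be a set of halving points with positive outer measure. Let $\Ga_1$ and $\Ga_2$ consist of the initial and the final parts, respectively, obtained by splitting every $\ga\in\Ga$ at every point of $T_\ga$. Then $((\Ga_1,t/2),(\Ga_2,t/2))$ is a chain joining $A$ to $B$.
\end{lem}

\begin{proof}
Let $Z=\Ga_1^+A$, so that $\Ga_1[A,Y\setm Z]$ is exceptional. Suppose that $\Ga_2[Z,B]$ is exceptional too, and let $\sigma$ be a common witness. Some $\ga\in\Ga$ is $\sigma$-regular, and some $s\in T_\ga$ splits it into $\sigma$-regular parts. This is impossible both if $\ga(s)\in Z$ and if $\ga(s)\notin Z$. So $\Ga_2$ joins $Z$ to $B$, and in particular neither family is exceptional.
\end{proof}

Consecutive links of a chain meet only in a measure-theoretic sense, and their curves need not touch. The following game turns chains into curves.

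\begin{deff}
The game starts from a link $(\Ga_0,t_0)$. In round $k=0,1,\ldots$\,, with current link $(\Ga_k,t_k)$, the moves are as follows.
\begin{itemize}
\item Player I chooses Borel sets $A_k$ and $B_k$, of diameter at most $t_k$, such that $\Ga_k$ joins $A_k$ to $B_k$.
\item Player II chooses a chain $\CC$ joining $A_k$ to $B_k$, with $|\CC|=t_k$ and with all budgets at most $t_k/2$.
\item Player I selects a link of $\CC$ as $(\Ga_{k+1},t_{k+1})$.
\end{itemize}
Player II wins if there is $x\in X$ with $\dist(x,A_k)\to0$. A link is \emph{good} if II has a winning strategy in the game starting from it.
\end{deff}

Both players can always move, by separability and Lemma~\ref{lem-split}. Martin's theorem~\cite{Martin}, in the form \cite[Theorem~20.5]{Kechris}, says that a game on a nonempty pruned tree over an arbitrary set of moves is determined if its payoff set is Borel in the product of the discrete topologies. Fix a point $a(A)$ in each nonempty Borel set $A$. Then $a(A_k)$ is a continuous function of the play, and II wins exactly when this sequence converges in $\Xhat$ to a point of $X$. As $X$ is Borel in $\Xhat$, this is a Borel condition. Hence \emph{if a link is not good, then I has a winning strategy.}

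\begin{lem}\label{lem-curve}
If a good link $(\Ga,t)$ joins a compact set $A$ to a compact set $B$, then there is a curve in $X$ from $A$ to $B$ of cost at most $t$.
\end{lem}

\begin{proof}
Fix a winning strategy for II. We successively refine a partition $0=s_0<\dots<s_m=t$. Each point $s_i$ carries a Borel set $M(s_i)$. Each interval $J=[s_{i-1},s_i]$ carries a finite play, consistent with the strategy, whose current link has budget $|J|$. Denote the curve family of this link by $\Ga_J$ or $\Ga_{(i)}$, and put
\begin{alignat*}{2}
F_0&=M(s_0),&\qquad F_i&=M(s_i)\cap\Ga_{(i)}^+F_{i-1},\\
G_m&=M(s_m),&G_{i-1}&=M(s_{i-1})\cap\Ga_{(i)}^-G_i.
\end{alignat*}
By \eqref{eq-adj},
\begin{equation}\label{eq-inv}
\mu(F_{i-1}\cap G_{i-1})>0\iff\Ga_{(i)}\text{ joins $F_{i-1}$ to $G_i$}\iff\mu(F_i\cap G_i)>0.
\end{equation}
So these conditions hold for all $i$ or for none, and we shall keep them valid. Initially $m=1$, $M(0)=A$ and $M(t)=B$.

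Step $k=1,2,\ldots$ has two parts, and the sets $F_i$ and $G_i$ are recomputed after each change. First, for one $i$ at a time, replace $M(s_i)$ by a Borel subset of $F_i\cap G_i$ with positive measure and with diameter at most $\min_J|J|/k$. This preserves \eqref{eq-inv}.

Next treat the intervals $J=[s_{i-1},s_i]$ one at a time. The pair $(F_{i-1},G_i)$ is a legal move for I in the play carried by $J$, and the strategy answers with a chain joining $F_{i-1}$ to $G_i$. Subdivide $J$ according to the budgets of this chain. To each subinterval attach the play in which I selects the corresponding link, and put $M(s)=Y$ at the new points. The new set $F$ at the right endpoint of $J$ meets $G_i$ in positive measure, so \eqref{eq-inv} is again preserved.

The mesh is at least halved in each step. For a partition point $s$, let $\ga(s)$ be the unique point of $\Xhat$ in the closures of all the successive sets $M(s)$. For each interval $J=[s,s']$ treated in step $k$, there is a curve $\ga_J\in\Ga_J$ of cost less than $|J|$ whose endpoints are within $|J|/k$ of $\ga(s)$ and $\ga(s')$. Thus $d(\ga(s),\ga(s'))\le(1+2/k)|J|$. Letting $k\to\infty$ shows that $\ga$ extends to a $1$-Lipschitz map $[0,t]\to\Xhat$, and $\ga(0)\in A$, $\ga(t)\in B$.

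Each $s\in[0,t]$ lies in a nested sequence of partition intervals. They determine an infinite play, consistent with the strategy, in which the sets $A_k$ converge to $\ga(s)$. Since II wins, $\ga(s)\in X$.

Finally, let $\phi$ be bounded and Lipschitz with $0\le\phi\le\rho$. For $J=[s,s']$ as above,
\[
\phi(\ga(s))\,d(\ga(s),\ga(s'))\le\int_{\ga_J}\rho\,ds+2|J|^2\Lip\phi+\frac{2|J|}{k}\sup\phi .
\]
Summing over $J$ and letting $k\to\infty$ gives $\int_\ga\phi\,ds\le t$. As $\rho$ is an increasing limit of such functions, the cost of $\ga$ is at most $t$.
\end{proof}

The next proof uses a countable covering by rectangles, an idea known from the theory of marginally null sets, cf.\ Shulman--Todorov--Turowska~\cite{STT}.

\begin{lem}\label{lem-good}
Every link $(\Ga,t)$ consisting of curves in $X$ is good.
\end{lem}

\begin{proof}
If not, fix a winning strategy for I. By a \emph{position} we mean a finite play, consistent with it, which ends with I choosing a pair $(A,B)$. Let $P$ be such a position, with current budget $\tau$. Let $\mathcal R_P$ be the set of pairs $(A',B')$ with which the strategy replies, in the next round, to those moves of II that consist of two links.

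Bounded Borel sets form a separable space under the pseudometric $\mu(A'\triangle A'')$. So $\mathcal R_P$ has a countable dense subset $\mathcal D_P$. For each pair in $\mathcal D_P$ fix one move of II which produces it. This gives countably many \emph{successors} of $P$, all with budget $\tau/2$. Call a curve \emph{caught} if it goes from $A''$ to $B''$ for some $(A'',B'')\in\mathcal D_P$.

Given $(A',B')\in\mathcal R_P$, choose $(A_j'',B_j'')\in\mathcal D_P$ with $\mu(A'\triangle A_j'')+\mu(B'\triangle B_j'')<2^{-j}$. Almost every point of $A'$ lies in all but finitely many $A_j''$, and similarly for $B'$. Hence
\begin{equation}\label{eq-caught}
\text{the uncaught curves from $A'$ to $B'$ form an exceptional family.}
\end{equation}

Let $\Ga_P$ consist of the curves from $A$ to $B$, of cost less than $\tau$, such that at almost every halving point both parts are uncaught. Then $\Ga_P$ is exceptional. Otherwise Lemma~\ref{lem-split} would give II a legal move made of two links containing only uncaught curves, and by \eqref{eq-caught} the reply of the strategy would be illegal.

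Let $P_0$ be the position after the first move $(A_0,B_0)$ of I. Taking successors repeatedly gives countably many positions $P$. Let $\sigma$ be a common witness for their families $\Ga_P$, and choose a $\sigma$-regular $\ga_0\in\Ga[A_0,B_0]$. Suppose that we have reached $P_k$, ending with $(A_k,B_k)$, and a $\sigma$-regular curve $\ga_k$ from $A_k$ to $B_k$ of cost less than $2^{-k}t$. Since $\ga_k\notin\Ga_{P_k}$, there is a halving point at which both parts are $\sigma$-regular and one of them is caught. Let $\ga_{k+1}$ be that part and $P_{k+1}$ a successor whose pair catches it.

The nested subcurves $\ga_k$ have a common point $x$. It lies on $\ga_0$ and thus in $X$, and $\dist(x,A_k)\le2^{-k}t$. So II wins a play consistent with the winning strategy for I, a contradiction.
\end{proof}

In particular, the family of all constant curves in $X$ is a good link, with any budget. We call it a \emph{trivial link}. For this family, $\Ga^+A=A$.

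\emph{For the rest of the section, $E$ is removable for $\hNp(X)$ and $\La$ is as in \eqref{eq-La}.}

\begin{lem}\label{lem-detour}
If a link $(\Ga,t)$ joins $A$ to $B$, then some chain $\CC$ of good links with $|\CC|<\La t$ joins $A$ to $B$.
\end{lem}

\begin{proof}
Let $T=\La t$. For a chain $\CC$ of good links with $|\CC|<T$, let $v_\CC=|\CC|$ on $\CC^+A$ and $v_\CC=T$ elsewhere. Let $v$ be the infimum of countably many $v_\CC$, chosen so that $v\le v_\CC$ a.e.\ for every such $\CC$. The trivial links show that $v=0$ a.e.\ in $A$. We must show that $v<T$ on a subset of $B$ with positive measure.

Let $a,b>0$ be rational with $a+b<T$. The curves in $X$ from $\{v<a\}$ to $\{v>a+b\}$ with cost less than $b$ form an exceptional family. Otherwise they form a good link with budget $b$, by Lemma~\ref{lem-good}. Since $\{v<a\}$ is a countable union of sets $\CC^+A$ with $|\CC|<a$, this link joins one of these sets to $\{v>a+b\}$. Appending it to $\CC$ contradicts the choice of $v$.

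Let $\sigma$ be a common witness for all $a$ and $b$. Then $v$ increases along each $\sigma$-regular curve in $X$ by at most the cost of the curve. For $x\in X$ put
\[
\tilde v(x)=\min\biggl\{T,\inf\Bigl(v(y)+\int_\ga\rho\,ds\Bigr)\biggr\},
\]
with the infimum over all $y$ with $\sigma(y)<\infty$ and all curves $\ga$ in $X$ from $y$ to $x$ with $\int_\ga\sigma\,ds<\infty$. Then $\tilde v=v$ wherever $\sigma<\infty$, so $\tilde v$ is measurable. Concatenating curves shows that $\rho$ is a $p$-weak upper gradient of $\tilde v$ in $X$.

By Proposition~\ref{prop-comp}, some $\hat v$ with $\hat v=v$ a.e.\ has $\La\rho$ as a $p$-weak upper gradient in $Y$. Suppose that $v=T$ a.e.\ in $B$. Then the nonexceptional family $\Ga[A,B]$ contains a curve $\ga$ along which $\hat v$ goes from $0$ to $T$ and the pair $\hat v$, $\La\rho$ satisfies \eqref{eq-ug}. This gives $T\le\La\int_\ga\rho\,ds<T$, a contradiction.
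\end{proof}

The factor $\La$ need only be paid outside a compact subset of $X$.

\begin{lem}\label{lem-K}
Let $K\subset X$ be compact, and let $\rho_K=\rho$ on $K$ and $\rho_K=2\La\rho$ on $Y\setm K$. Every link $(\Ga,t)$ such that $\int_\ga\rho_K\,ds<t$ for all $\ga\in\Ga$ is good.
\end{lem}

\begin{proof}
We describe a strategy for II. Suppose that the current link $(\Ga_k,t_k)$ has the stated property and that I has chosen $(A_k,B_k)$.

\emph{Case} 1. \emph{The curves in $\Ga_k[A_k,B_k]$ that avoid $K$ form a nonexceptional family.} They form a link with budget $t_k/(2\La)$. Lemma~\ref{lem-detour} gives a chain $\CC$ of good links joining $A_k$ to $B_k$, with $|\CC|<t_k/2$. Player II appends two trivial links with budgets $(t_k-|\CC|)/2$ and plays the resulting chain. Whichever link I selects is good, and II follows its winning strategy from then on.

\emph{Case} 2. \emph{Otherwise.} The curves in $\Ga_k[A_k,B_k]$ that meet $K$ then form a nonexceptional family. Player II splits them, as in Lemma~\ref{lem-split}, at all points where both parts have $\rho_K$-integral less than $t_k/2$. Both new links have the stated property.

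If Case~1 ever occurs, then II wins. If not, then $\dist(A_k,K)\le t_k$ and $\dist(A_k,A_{k+1})\le t_k$ for all $k$. So the sets $A_k$ converge to a point of $K\subset X$, and again II wins.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm-Borel}]
Assume \ref{a}. Let $u\in\Np(Y)$ and suppose first that $\rho$ is an upper gradient of $u$ in $X$. Let $K\subset X$ be compact, and let $a<b$ and $0<t<b-a$ be rational. For compact $A\subset X\cap\{u\le a\}$ and $B\subset X\cap\{u\ge b\}$, no curve in $X$ from $A$ to $B$ has cost at most $t$. By Lemmas~\ref{lem-curve} and~\ref{lem-K}, the curves in $Y$ from $A$ to $B$ with $\int_\ga\rho_K\,ds<t$ therefore form an exceptional family.

Exhausting the level sets a.e.\ by compact sets, we find $\sigma$ such that the pair $u$, $\rho_K$ satisfies \eqref{eq-ug} for every $\sigma$-regular curve in $Y$. On $p$-almost every curve, $u$ is continuous and $\sigma$ is integrable, and such a curve is exhausted by $\sigma$-regular subcurves. Hence $\rho_K$ is a $p$-weak upper gradient of $u$ in $Y$, and $g_{u,Y}\le\rho$ a.e.\ in $K$. As $K$ was arbitrary, $g_{u,Y}\le\rho$ a.e.

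Now let $u\in\Np(Y)$ be arbitrary and $\eps>0$. By the Vitali--Carath\'eodory theorem there is a lower semicontinuous $g$ on $Y$ which is an upper gradient of $u$ in $X$ and satisfies $\|g-g_{u,X}\|_{L^p}<\eps$. Applying the above to $u/\eps$ and $\rho=1+g/\eps$ gives $g_{u,Y}\le\eps+g$ a.e. Letting $\eps\to0$, we obtain \eqref{eq-La} with $\La=1$. Thus \ref{c} and \ref{d} hold.
\end{proof}

Together with \eqref{eq-known}, this also proves case (i) of Theorem~\ref{thm-main}.

\begin{cor}\label{cor-A0}
Let $\Om$ be open in a metric measure space $Z$, and assume that the doubling property and the $p$-Poincar\'e inequality hold, with fixed constants, for the balls contained in $\Om$. Let $\Om^\wedge=\widehat Z\setm\overline{Z\setm\Om}$. If $\Om$ is a Borel subset of $\widehat Z$, then each $u\in D^p(\Om)$ agrees a.e.\ with some $\hat u\in D^p(\Om^\wedge)$ such that $g_{\hat u,\Om^\wedge}=g_{u,\Om}$ a.e.
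\end{cor}

\begin{proof}
By \cite[Proposition~5.6]{BBL}, $\Om^\wedge\setm\Om$ is removable for $\hDp(\Om)$. Apply Theorem~\ref{thm-Borel} with $X=\Om$ and $Y=\Om^\wedge$.
\end{proof}

\begin{remark}
The local characterization \cite[Theorem~5.9]{BBL} uses $p$-path almost openness only to obtain equality of the gradients, once for a removable set and once for extensions to balls. Theorem~\ref{thm-Borel} and Corollary~\ref{cor-A0} supply these equalities. So the equivalences in that theorem also hold whenever $X$ is Borel in $\Xhat$.
\end{remark}

\section{Arbitrary null sets in weighted $\R^n$}\label{sect-Rn}

\emph{In this section we are in case \textup{(ii)} of Theorem~\ref{thm-main}, and $X$ supports a $p$-Poincar\'e inequality. The function $\rho\colon\R^n\to[1,\infty]$ is Borel and $p$-integrable on balls with respect to $\mu$, and $K\subset X$ is compact.}

\medskip
For $x,y\in X$, let $D(x,y)$ be the infimum of the costs $\int_\ga\rho\,ds$ of the curves in $X$ from $x$ to $y$, with $D(x,x)=0$. We shall bound $D$ by a multiple of the Euclidean distance on large subsets of $K$. Since $D$ may be nonmeasurable, we first study the class $\FF$ of all Borel functions $f\colon A_f\to[0,1]$, defined on Borel sets $A_f\subset K$ with $|K\setm A_f|=0$, such that
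\[
|f(x)-f(y)|\le D(x,y)\quad\text{for all }x,y\in A_f.
\]

\begin{prop}\label{prop-Lusin}
There are Borel sets $H_1\subset H_2\subset\dots\subset K$, covering almost all of $K$, such that every $f\in\FF$ is $2^{k+5}$-Lipschitz on $H_k$ minus a null set depending on $f$.
\end{prop}

We need two lemmas. The first is a form of Allard's strong constancy lemma~\cite{Allard}, proved as in De Philippis--Rindler~\cite{DPR}. Related estimates were used for rectifiability by Bate--Weigt~\cite{BW}.

\begin{lem}\label{lem-const}
Let $v_k\colon B(0,2)\to[0,1]$ be measurable, with $\partial_iv_k=\tau_{k,i}+\Div R_{k,i}$ in $B(0,2)$ for $i=1,\dots,n$. Assume that $\tau_{k,i}$ and $R_{k,i}$ are real and $\R^n$-valued measures whose total variations tend to $0$ as $k\to\infty$. Then a subsequence of $v_k$ converges in $L^1(B(0,1))$ to a constant.
\end{lem}

\begin{proof}
After mollification we may assume that everything is smooth in $B(0,\frac32)$. A subsequence converges weak$^*$ in $L^\infty(B(0,\frac32))$ to a function with zero gradient, i.e.\ to a constant $a$. Let $\eta\in C_c^\infty(B(0,\frac32))$ equal $1$ on $B(0,1)$, and let $\Phi$ be the fundamental solution of the Laplacian. Then
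\[
\eta(v_k-a)=\sum_{i=1}^n\partial_i\Phi*\bigl[(v_k-a)\partial_i\eta+(\eta\tau_{k,i}-\nabla\eta\cdot R_{k,i})+\Div(\eta R_{k,i})\bigr].
\]
As $\partial_i\Phi$ is locally integrable, the contribution of the first term tends to $0$ pointwise, and that of the second tends to $0$ in $L^1_{\rm loc}$. The third contribution tends to $0$ in measure, by the weak $(1,1)$ estimate for second-order Riesz transforms. Hence $v_k\to a$ in measure on $B(0,1)$, and so in $L^1$.
\end{proof}

Let $f_1,f_2,\ldots\in\FF$, and let $H\subset\bigcap_jA_{f_j}$ be a compact set on which all $f_j$ are continuous. Let $\Ga$ be the set of $1$-Lipschitz maps $\ga\colon[0,1]\to\R^n$, with $\ga(0)\in H$, such that every $f_j\circ\ga$ is $1$-Lipschitz on $\ga^{-1}(H)$. This is a Borel set in the uniform metric, since its complement among the $1$-Lipschitz maps starting in $H$ is a projection of a $\sigma$-compact set. Write $\nu_\ga=\ga_\#(|\ga'|\,dt)$ for the length measure of $\ga$. A \emph{plan} is a Borel probability measure $\pi$ on $\Ga$ such that $\beta_\pi=\int\nu_\ga\,d\pi$ is absolutely continuous on $H$. For a plan, define the vector field $b_\pi\in L^1(H)$ by
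\[
b_\pi\Leb^n|_H=\biggl(\int\ga_\#(\ga'\,dt)\,d\pi\biggr)\bigg|_H .
\]

Plans are supplied by the following consequence of \cite[Theorem~5.1]{ADS}. \emph{Let $1<q<\infty$ and let $\mathcal S$ be a Souslin set of finite Borel measures on $H$. Then either some Borel function $0\le\sigma\in L^q(H,\mu)$ has $\int\sigma\,d\nu=\infty$ for all $\nu\in\mathcal S$, or some probability measure concentrated on $\mathcal S$ has a barycentre which is absolutely continuous with respect to $\mu$.}

\begin{lem}\label{lem-span}
There are countably many plans $\pi$ such that the vectors $b_\pi(x)$ span $\R^n$ for a.e.\ $x\in H$.
\end{lem}

\begin{proof}
First note that there is $\theta>0$ such that, for every unit vector $e$, every bounded $p$-weak upper gradient $g$ of $x\mapsto e\cdot x$ in $X$ satisfies $g\ge2\theta$ a.e. This follows by applying the Poincar\'e inequality on balls shrinking to a Lebesgue point of $w$ and $g^pw$ at which $w>0$.

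Choose a countable family of plans maximizing $\int_H\dim V(x)\,dx$, where $V(x)$ is the span of their vectors at $x$. Then $b_\pi(x)\in V(x)$ a.e.\ for every plan $\pi$. Suppose that $V(x)\ne\R^n$ on a set of positive measure. Using a finite $\theta$-net in the unit sphere, we find a unit vector $e$ and a compact $H'\subset H$ with $|H'|>0$ such that $|e\cdot\xi|\le\theta|\xi|$ for all $x\in H'$ and $\xi\in V(x)$. Let $\Ga'$ be the Borel set of $\ga\in\Ga$ satisfying
\begin{equation}\label{eq-dir}
\int_{\ga^{-1}(H')}e\cdot\ga'\,dt>\theta\nu_\ga(H').
\end{equation}
No plan is concentrated on $\Ga'$, since it would satisfy
\[
\int_{H'}e\cdot b_\pi\,dx>\theta\beta_\pi(H')\ge\theta\int_{H'}|b_\pi|\,dx .
\]
The set $\mathcal S=\{\nu_\ga|_H:\ga\in\Ga'\}$ is a Borel image of $\Ga'$. By the Jankov--von Neumann selection theorem \cite[Theorem~18.1]{Kechris}, probability measures on $\mathcal S$ lift to $\Ga'$. So the first alternative above holds, with $q=p+1$. Extending $\sigma$ by zero, we have $\sigma\in L^p(\mu)$ and $\int_\ga\sigma\,ds=\infty$ for all $\ga\in\Ga'$.

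Let $\ga$ be a curve in $X$ with $\int_\ga(\rho+\sigma)\,ds<\infty$. Suppose that $|e\cdot\ga'|>\theta$ on a subset of $\ga^{-1}(H')$ with positive measure. By Lebesgue differentiation, $\ga$ or its reverse has a subcurve of cost at most $1$ which starts in $H'$ and satisfies \eqref{eq-dir}. Parameterize this subcurve by cost and continue it as a constant up to time $1$. It is then $1$-Lipschitz both for the Euclidean metric and for $D$, and so belongs to $\Ga'$. This contradicts $\int_\ga\sigma\,ds<\infty$. Therefore $\theta\chi_{H'}+\chi_{X\setm H'}$ is a $p$-weak upper gradient of $x\mapsto e\cdot x$ in $X$, contrary to the choice of $\theta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-Lusin}]
Say that $f\in\FF$ is \emph{$k$-flat} at $x\in K$ if for each $i\ge k$ there is $m_i(x)\in\R$ such that
\begin{equation}\label{eq-flat}
|\{y\in B(x,2^{-i})\cap A_f:|f(y)-m_i(x)|<k2^{-i}\}|>(1-2^{-n-1})|B(x,2^{-i})|.
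\end{equation}
The set $Z_k(f)$ of such points is Borel and increases with $k$.

Let $x,y\in Z_k(f)$ be points of approximate continuity of $f$. If $i\ge k$ and $|x-y|\le2^{-i-1}$, then the sets in \eqref{eq-flat} for $(x,i)$ and $(y,i+1)$ intersect. Hence $|m_i(x)-m_{i+1}(y)|\le2k2^{-i}$. Taking $y=x$ and summing gives $|f(x)-m_i(x)|\le4k2^{-i}$, and the same holds at $y$. It follows that $|f(x)-f(y)|\le32k|x-y|$ if $|x-y|\le2^{-k-1}$. As $0\le f\le1$, we get $|f(x)-f(y)|\le2^{k+5}|x-y|$ in all cases.

Choose $f_1,f_2,\ldots\in\FF$ so that $H_k=\bigcap_jZ_k(f_j)$ has the least possible measure for every $k$. Then $|H_k\setm Z_k(f)|=0$ for all $f\in\FF$, and it remains to prove that the sets $H_k$ cover almost all of $K$. By Lusin's theorem, it suffices to cover almost all of a compact set $H$ as above.

Let $\pi$ be a plan and $\psi=\phi\circ f_j|_H$, where $\phi\colon\R\to[0,1]$ is $L$-Lipschitz and $L\ge1$. For $\ga\in\Ga$, the function
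\[
\psi_\ga(t)=\min\Bigl\{1,\min_{s\in\ga^{-1}(H)}\bigl(\psi(\ga(s))+L|t-s|\bigr)\Bigr\}
\]
is an $L$-Lipschitz extension of $\psi\circ\ga$ to $[0,1]$, and it is lower semicontinuous in $(\ga,t)$. The vector measure $T=\int\ga_\#(\psi_\ga\ga'\,dt)\,d\pi$ satisfies $|T|\le\beta_\pi$ and equals $\psi b_\pi\Leb^n$ on $H$. Integration by parts along each $\ga$ gives
\[
|\Div T|\le L\tau_\pi,\quad\text{where }\tau_\pi=\int\bigl(\delta_{\ga(0)}+\delta_{\ga(1)}+\ga_\#dt\bigr)\,d\pi .
\]
Thus, for fixed $x\in H$, the distributional derivative of $\psi\chi_H$ in the direction $b_\pi(x)$ is
\begin{equation}\label{eq-PDE}
\Div T+\Div R,\quad\text{where }|R|\le|b_\pi-b_\pi(x)|\Leb^n|_H+\beta_\pi|_{\R^n\setm H}.
\end{equation}

Almost every $x\in H$ is a density point of $H$ at which the conclusion of Lemma~\ref{lem-span} holds and at which, for each of the plans in that lemma,
\[
\int_{B(x,r)\cap H}|b_\pi-b_\pi(x)|\,dy+\beta_\pi(B(x,r)\setm H)=o(r^n),\qquad\tau_\pi(B(x,r))=O(r^n).
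\]
Suppose that such a point $x$ lies in no $H_k$. Then for each $k$ there are $j_k$ and $r_k=2^{-i_k}\le2^{-k}$ such that \eqref{eq-flat} fails for $f_{j_k}$ and $i_k$, with every choice of the constant. Let $m_k$ be a median of $f_{j_k}$ on $H\cap B(x,r_k)$, and put
\[
\psi_k^\pm=\min\{1,(f_{j_k}-m_k)_\pm/(kr_k)\},\qquad v_k^\pm(y)=(\psi_k^\pm\chi_H)(x+r_ky).
\]
Here $L=1/(kr_k)\ge1$. Rescaling \eqref{eq-PDE} shows that the derivative of $v_k^\pm$ in the direction $b_\pi(x)$ has the form $\tau+\Div R'$ in $B(0,2)$. The total variations of $\tau$ and $R'$ there are
\[
r_k^{1-n}L\,O(r_k^n)=O(1/k)\quad\text{and}\quad r_k^{-n}o(r_k^n)=o(1).
\]
Since these directions span $\R^n$, Lemma~\ref{lem-const} applies. As $v_k^\pm$ vanishes on at least half of $B(0,1)$, both sequences tend to $0$ in $L^1(B(0,1))$ along a subsequence. Along it, $|f_{j_k}-m_k|<kr_k$ on all of $B(x,r_k)$ except a set of measure $o(r_k^n)$. This contradicts the failure of \eqref{eq-flat}.
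\end{proof}

Put $L_k=2^{k+5}$. Choose increasing compact sets $K_k\subset H_k$ which cover almost all of $K$ and are such that $K_k$ is the support of $\Leb^n|_{K_k}$.

\begin{lem}\label{lem-D}
If $x,y\in K_k$ and $|x-y|<1/L_k$, then $D(x,y)\le2L_k|x-y|$.
\end{lem}

\begin{proof}
For $x,y\in A:=\bigcup_kK_k$, let $\kappa(x,y)=L_k|x-y|$, where $k$ is the least index with $x,y\in K_k$. Fix $x\in A$ and define
\[
f(y)=\min\Bigl\{1,\inf\sum_{i=1}^m\min\{D(z_{i-1},z_i),4\kappa(z_{i-1},z_i)\}\Bigr\},\quad y\in A,
\]
with the infimum over all finite sequences $x=z_0,\dots,z_m=y$ in $A$. This function is continuous on each $K_k$, hence Borel, and so $f\in\FF$. By Proposition~\ref{prop-Lusin} and continuity, $f$ is $L_k$-Lipschitz on all of $K_k$. Thus $f(y)\le\kappa(x,y)$.

If $0<\kappa(x,y)<1$, there is therefore a sequence for which the sum above is less than $2\kappa(x,y)$. We use it to divide an interval $J$ of length $2\kappa(x,y)$ into consecutive subintervals, one for each step $(z,z')$, after adding the step $(y,y)$ at the end. A step with $4\kappa(z,z')<D(z,z')$ gets a \emph{gap} of length $2\kappa(z,z')$. The gaps fill at most half of $J$. Each remaining step gets an interval of length greater than $D(z,z')$. On it we place a $1$-Lipschitz path in $X$ from $z$ to $z'$ whose cost is at most the length of the interval.

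Repeat the construction in every gap, and so on. The total length of the gaps tends to zero, and the resulting map is $1$-Lipschitz where it is defined. Its continuous extension $\ga$ to $J$ sends the remaining null set to limits of points in $A$, and hence into $K\subset X$. So $\ga$ is a path in $X$ from $x$ to $y$ of cost at most $|J|=2\kappa(x,y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main} in case \textup{(ii)}]
By Section~\ref{sect-comp} and \eqref{eq-known}, it suffices to deduce \eqref{eq-La} with $\La=1$ from \ref{f}. Let $u\in\Np(\R^n)$, let $g\in L^p(\mu)$ be an upper gradient of $u$ in $X$, and put $\rho=1+g$. Letting $K$ vary, we cover almost all of $\R^n$ by countably many sets $K_k$ as in Lemma~\ref{lem-D}. For $p$-almost every curve $\ga$ in $\R^n$, the function $u\circ\ga$ is absolutely continuous, $g\circ\ga$ is integrable, and $\ga$ has zero length outside these sets.

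Fix such a curve and let $S=\ga^{-1}(K_k)$. Let $s<t$ be points of $S$ with $t-s<1/L_k$. On each component $(a,b)$ of $[s,t]\setm S$, replace $\ga$ by a constant speed path in $X$ from $\ga(a)$ to $\ga(b)$ of cost at most $3L_k(b-a)$. The result is a Lipschitz path in $X$ which has unit speed a.e.\ in $S\cap[s,t]$. Hence
\[
|u(\ga(t))-u(\ga(s))|\le\int_{S\cap[s,t]}g(\ga(\tau))\,d\tau+3L_k\bigl|[s,t]\setm S\bigr|.
\]
Differentiation at density points gives $|(u\circ\ga)'|\le g\circ\ga$ a.e.\ in $S$, and thus a.e. So $g$ is a $p$-weak upper gradient of $u$ in $\R^n$, and $g_{u,\R^n}\le g$ a.e. Letting $g\to g_{u,X}$ in $L^p(\mu)$ concludes the proof.
\end{proof}

\section{Removable sets which are not isometrically removable}\label{sect-ex}

Both examples in Theorem~\ref{thm-ex} rest on the fact that a nonmeasurable selection of arcs suffices to control measurable functions.

\begin{lem}\label{lem-outer}
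Let $\alpha_z$ be arcs or lines in $Y$, parameterized by arc length and depending in a Borel way on a parameter $z$ in a space with a Radon measure. Assume that for each null set $N\subset Y$ we have $|\alpha_z^{-1}(N)|=0$ for a.e.\ $z$. Assume also that every compact parameter set of positive measure contains some $z$ with $\alpha_z\subset X$. Let $u\in\Np(X)$ have the upper gradient $g$ in $X$, and let $v$ be a real-valued Borel function on $Y$ with $v=u$ a.e. Then for a.e.\ $z$,
\begin{equation}\label{eq-arc}
|v(\alpha_z(t))-v(\alpha_z(t'))|\le\int_t^{t'}g(\alpha_z(\tau))\,d\tau\quad\text{for a.e.\ $(t,t')$ with }t<t'.
\end{equation}
\end{lem}

\begin{proof}
Let $N$ be a Borel null set with $u=v$ on $X\setm N$. The set of $z$ such that $|\alpha_z^{-1}(N)|=0$ and \eqref{eq-arc} fails is measurable, by Fubini's theorem. It contains no $z$ with $\alpha_z\subset X$, and hence no compact set of positive measure.
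\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-ex}\,\textup{(A)}]
Let $\ell_1(x)=x_2$ and $\ell_2(x)=x_2-\eps x_1$. Consider the compact subsets of $\R$ with positive measure, and the uncountable compact sets $P\subset\R^2$ on which both $\ell_1$ and $\ell_2$ are injective. There are $\mathfrak c$ such sets and each has $\mathfrak c$ points, where $\mathfrak c$ is the cardinality of the continuum. We well-order them in type $\mathfrak c$ and build $S\subset\R$ by transfinite induction. From each set of the first kind, put into $S$ a number which has not been forbidden. From each $P$, choose $x$ such that neither $\ell_1(x)$ nor $\ell_2(x)$ has been put into $S$, and forbid these two numbers. Let
\[
X=\ell_1^{-1}(S)\cup\ell_2^{-1}(S).
\]
Then $X$ contains none of the sets $P$. It meets every compact set of positive area, so $E$ has zero inner measure.

Apply Lemma~\ref{lem-outer} to the level lines of $\ell_1$ and of $\ell_2$. It shows that every $u\in\Np(X)$ agrees a.e.\ with a function whose distributional derivatives in two independent directions belong to $L^p$. This function lies in $W^{1,p}(\R^2)$ and so in $\hNp(\R^2)$. Hence $E$ is removable, and $X$ supports a $1$-Poincar\'e inequality by Theorem~\ref{thm-main}.

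Let $\ga$ be a curve in $X$. Suppose that $(\ell_1\circ\ga)'$ and $(\ell_2\circ\ga)'$ are both nonzero on a set of positive measure. Then for some $j$ there is a compact set of parameters $t$, with positive measure and diameter less than $1/j$, such that
\[
|\ell_i(\ga(t'))-\ell_i(\ga(t))|\ge|t'-t|/j\quad\text{whenever $|t'-t|\le1/j$ and $i=1,2$.}
\]
Its image is one of the sets $P$, which is impossible. So at a.e.\ point either $\ga_2'=0$ or $\ga_2'=\eps\ga_1'$. Thus $\eps$ is an upper gradient of $u(x)=x_2$ in $X$, whereas $g_{u,\R^2}=1$.

Multiplying $u$ by a cutoff function shows that \ref{c} and \ref{d} fail. In particular $E$ is nonmeasurable, by case (ii) of Theorem~\ref{thm-main}. Testing with $u$ on a fixed ball shows that every Poincar\'e constant $C$ for $X$ is at least a fixed multiple of $1/\eps$. So \ref{e} fails for small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-ex}\,\textup{(B)}]
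\emph{Step} 1. \emph{The space $Y$.}
Let $I=[0,1]$ and let $\Sigma=\{0,1\}^{\mathbf N}$ carry the uniform product measure $\nu$. For $k\ge1$, let $W_k$ be the set of odd multiples of $2^{-k}$ in $I$. For $c\in\Sigma$, let $c^k$ be $c$ with its $k$th digit changed. Let $d_0((t,c),(t',c'))$ be the infimum of the lengths of the paths in $I$ from $t$ to $t'$ that visit $W_k$ for every $k$ with $c_k\ne c_k'$. Give $I\times\Sigma\times I$ the pseudometric
\[
d((t,c,s),(t',c',s'))=\max\{d_0((t,c),(t',c')),|s-s'|\}.
\]
Let $Y$ be the associated metric space, with points $[t,c,s]$ and quotient map $q$. The only identifications are $[t,c,s]=[t,c^k,s]$ for $t\in W_k$. The digit $c_k$ is well defined and locally constant on $\{t\notin W_k\}$. If $c$ and $c'$ share their first $k$ digits, then $d_0\le|t-t'|+2^{1-k}$. So $q$ is continuous and $Y$ is compact. Let $\mu$ be the completed image of $dt\,d\nu\,ds$.

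For a ball $B=B([t_0,c_0,s_0],r)$, put $J=I\cap(t_0-r,t_0+r)$, $J'=I\cap(s_0-r,s_0+r)$ and $S=\{k:W_k\cap J\ne\varnothing\}$. Let $\Sigma'$ consist of the sequences that agree with $c_0$ outside $S$, and let $Q=J\times\Sigma'\times J'$. Then
\begin{equation}\label{eq-box}
q^{-1}(B)\subset Q\subset q^{-1}(5B).
\end{equation}
If $2^{-m}<|J|\le2^{1-m}$, then $S$ contains all $k>m$ and at most three $k\le m$. Hence $2^{-m}\le\nu(\Sigma')\le2^{3-m}$, and \eqref{eq-box} shows that $\mu$ is Ahlfors $3$-regular. Moreover,
\begin{equation}\label{eq-sum}
\sum_{k\in S}l_k\le5|J|\le10r,\quad\text{where }l_k=\min\{|J|,2^{1-k}\}.
\end{equation}

\emph{Step} 2. \emph{The set $X$.}
We use countably many types of arcs. In each type the arcs depend on a parameter $(c,s)$, and $t$ is arc length.
\begin{itemize}
\item \emph{Level arcs}: $t\mapsto[t,c,s]$, $t\in I$, where $s\in I$.
\item \emph{Sloping arcs}: $t\mapsto[t,c,s+\eps t]$, for those $t\in I$ with $s+\eps t\in I$, where $-\eps<s<1$.
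\item \emph{Switches of order $k$ at $a$}, one type for each $k$ and $a\in W_k$: these equal $[t,c,s]$ for $a-8^{-k}\le t\le a$ and $[t,c^k,s]$ for $a\le t\le a+8^{-k}$, where $s\in I$.
\end{itemize}
Divide $\Sigma$ into \emph{classes} of sequences differing in finitely many digits. Each point of $Y$, and each arc, belongs to a single class.

Classes are countable. Therefore each compact parameter set of positive measure involves $\mathfrak c$ classes, and so does each uncountable compact subset of $\Sigma$. By transfinite induction we can thus make the following choices, using each class at most once. For every type and every compact parameter set of positive measure, we choose an arc of that type with parameter in that set. For every uncountable compact subset of $\Sigma$, we choose a class meeting it and call this class \emph{forbidden}. The chosen arcs lie in distinct classes, none of them forbidden, and so are pairwise disjoint.

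The set $U_k=\{t\in I:\dist(t,W_k)\le8^{-k}\}$ has measure at most $4^{-k}$. Choose compact sets
\[
P_m\subset I\setm\biggl(\bigcup_{k\ge1}W_k\cup\bigcup_{k\ge m}U_k\biggr)\quad\text{with }|I\setm P_m|\to0,
\]
and let $K_m=q(P_m\times\Sigma\times P_m)$. The compact set $K_m$ meets no switch of order $k\ge m$. It contains no nonconstant curve, since $t$, $s$ and all digits are constant along any path in it. The set $F=\bigcup_mK_m$ has full measure. Let $X$ be the union of $F$ and the chosen arcs. Then $\mu(E)=0$.

\medskip
\emph{Step} 3. \emph{The Poincar\'e inequality.}
Let $u\in N^{1,1}(X)$ be bounded, with an upper gradient $g\in L^1$. Let $v$ be a bounded Borel function with $v=u$ a.e., and regard $v$ and $g$ as functions of $(t,c,s)$. By Lemma~\ref{lem-outer}, \eqref{eq-arc} holds on almost every arc of each type.

The level and sloping arcs show that, for a.e.\ $c$, we have $v(\cdot,c,\cdot)\in W^{1,1}((0,1)^2)$ with $|\partial_tv|\le g$ and $|\partial_tv+\eps\partial_sv|\le g$. Thus $|\nabla v|\le3g/\eps$. The switches show that, for a.e.\ $(c,s)$, the absolutely continuous representatives of $v(\cdot,c,s)$ and $v(\cdot,c^k,s)$ agree on $W_k$. For $k\in S$, each component of $J\setm W_k$ has length at most $l_k$ and an endpoint in $W_k$. Integrating over these components gives
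\[
\vint_Q|v(t,c,s)-v(t,c^k,s)|\le2l_k\vint_Qg .
\]
Let $\bar v(t,s)$ be the average of $v(t,\cdot,s)$ over $\Sigma'$. Averaging over a single digit is a contraction in $L^1(Q)$, and averaging successively over the digits in $S$ converges to $\bar v$ in $L^1(Q)$. Hence, by \eqref{eq-sum},
\[
\vint_Q|v-\bar v|\le\sum_{k\in S}2l_k\vint_Qg\le20r\vint_Qg .
\]
The Euclidean Poincar\'e inequality for $\bar v$ on $J\times J'$ gives $\vint_Q|\bar v-v_Q|\le C_0r\eps^{-1}\vint_Qg$, with an absolute constant $C_0$. By \eqref{eq-box} and doubling, $X$ supports a $1$-Poincar\'e inequality with $\lambda=5$. The same argument, with all arcs available, applies to $Y$. In view of Theorem~\ref{thm-main}, $E$ is removable for all $p$.

\medskip
\emph{Step} 4. \emph{Every curve $\ga\colon[0,l_\ga]\to X$ lies in a single chosen arc.}
The set of $c\in\Sigma$ such that some point $[t,c,s]$ lies on $\ga$ but not in $F$ is analytic, and it meets no forbidden class. So it has no uncountable compact subset, and it is countable by the perfect set theorem. Thus $\ga$ is covered by the sets $K_m$ and countably many chosen arcs.

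Let $T$ be the closed set of parameters having no neighbourhood in $[0,l_\ga]$ which is mapped into a single chosen arc. These arcs are closed and pairwise disjoint. Hence the closure of each component of $[0,l_\ga]\setm T$ is mapped into one of them, and $T$ has no isolated points. It suffices to show that $T$ is empty.

Suppose not. By Baire's theorem there is an interval $\Delta$, with its endpoints and an interior point in $T$, such that $\ga(T\cap\Delta)$ lies in one chosen arc or in one $K_m$. We show that $\ga(\Delta)$ lies in one chosen arc, which is a contradiction. In the first case this is immediate, because the components of $\Delta\setm T$ have their endpoints in $T\cap\Delta$.

In the second case we can shrink $\Delta$ so that the $t$-coordinate of $\ga$ avoids $\bigcup_{k<m}W_k$ on $\Delta$. Each component of $\Delta\setm T$ is mapped into an arc meeting $K_m$. This arc is level, sloping, or a switch of order less than $m$, and in the last case only one half of it is used. So on the closure of each component, $\ga$ is represented with one fixed $c$. At points of $T\cap\Delta$ the sequence $c$ is uniquely determined, since $t\notin\bigcup_kW_k$ there.

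This defines $c$ on all of $\Delta$. Each digit is locally constant, both inside the components and at points of $T$, and so $c$ is constant on $\Delta$. Since a class contains at most one chosen arc, all components of $\Delta\setm T$ are mapped into the same arc. Their union is dense in $\Delta$, because $K_m$ contains no nonconstant curve. Hence $\ga(\Delta)$ lies in that arc, as claimed.

\medskip
\emph{Step} 5. \emph{The gradients.}
Let $u([t,c,s])=s$. By Step~4, the constant $\eps$ is an upper gradient of $u$ in $X$. On the other hand, $u$ is $1$-Lipschitz, and Fubini's theorem applied to the segments $s\mapsto[t,c,s]$ shows that $g_{u,Y}=1$ a.e. So \ref{c} and \ref{d} fail. Testing with $u$ on the whole space shows that every Poincar\'e constant $C$ for $X$ is at least a fixed multiple of $1/\eps$. As $Y$ does not depend on $\eps$, \ref{e} fails for small $\eps$.
\end{proof}

\begin{thebibliography}{99}
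\bibitem{Allard} {\sc Allard, W. K.}, An integrality theorem and a regularity theorem for surfaces whose first variation with respect to a parametric elliptic integrand is controlled, \emph{Proc. Sympos. Pure Math.} {\bf 44} (1986), 1--28.
\bibitem{ADS} {\sc Ambrosio, L., Di Marino, S.} and {\sc Savar\'e, G.}, On the duality between $p$-modulus and probability measures, \emph{J. Eur. Math. Soc.} {\bf 17} (2015), 1817--1853.
\bibitem{BL} {\sc Bate, D.} and {\sc Li, S.}, Differentiability and Poincar\'e-type inequalities in metric measure spaces, \emph{Adv. Math.} {\bf 333} (2018), 868--930.
\bibitem{BW} {\sc Bate, D.} and {\sc Weigt, J.}, Alberti representations, rectifiability of metric spaces and higher integrability of measures satisfying a PDE, Preprint, 2025.
\bibitem{BB} {\sc Bj\"orn, A.} and {\sc Bj\"orn, J.}, \emph{Nonlinear Potential Theory on Metric Spaces}, European Math. Soc., Z\"urich, 2011.
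\bibitem{BBnc} {\sc Bj\"orn, A.} and {\sc Bj\"orn, J.}, Poincar\'e inequalities and Newtonian Sobolev functions on noncomplete metric spaces, \emph{J. Differential Equations} {\bf 266} (2019), 44--69. Corrigendum: \emph{ibid.} {\bf 285} (2021), 493--495.
\bibitem{BBL} {\sc Bj\"orn, A., Bj\"orn, J.} and {\sc Lahti, P.}, Removable sets for Newtonian Sobolev spaces and a characterization of $p$-path almost open sets, \emph{Rev. Mat. Iberoam.} {\bf 39} (2023), 1143--1180. arXiv:2105.09012.
\bibitem{Ch} {\sc Cheeger, J.}, Differentiability of Lipschitz functions on metric measure spaces, \emph{Geom. Funct. Anal.} {\bf 9} (1999), 428--517.
\bibitem{DPR} {\sc De Philippis, G.} and {\sc Rindler, F.}, On the structure of $\mathcal A$-free measures and applications, \emph{Ann. of Math.} {\bf 184} (2016), 1017--1039.
\bibitem{EB} {\sc Eriksson-Bique, S.}, Characterizing spaces satisfying Poincar\'e inequalities and applications to differentiability, \emph{Geom. Funct. Anal.} {\bf 29} (2019), 119--189.
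\bibitem{EM} {\sc Esmayli, B.} and {\sc Mishra, R.}, On removable sets for weighted Sobolev functions, arXiv:2505.20555.
\bibitem{HKST} {\sc Heinonen, J., Koskela, P., Shanmugalingam, N.} and {\sc Tyson, J. T.}, \emph{Sobolev Spaces on Metric Measure Spaces}, Cambridge Univ. Press, Cambridge, 2015.
\bibitem{Kechris} {\sc Kechris, A. S.}, \emph{Classical Descriptive Set Theory}, Springer, New York, 1995.
\bibitem{Kos} {\sc Koskela, P.}, Removable sets for Sobolev spaces, \emph{Ark. Mat.} {\bf 37} (1999), 291--304.
\bibitem{KST} {\sc Koskela, P., Shanmugalingam, N.} and {\sc Tuominen, H.}, Removable sets for the Poincar\'e inequality on metric spaces, \emph{Indiana Univ. Math. J.} {\bf 49} (2000), 333--352.
\bibitem{Laakso} {\sc Laakso, T. J.}, Ahlfors $Q$-regular spaces with arbitrary $Q>1$ admitting weak Poincar\'e inequality, \emph{Geom. Funct. Anal.} {\bf 10} (2000), 111--123.
\bibitem{Lahti} {\sc Lahti, P.}, Capacitary density and removable sets for Newton--Sobolev functions in metric spaces, arXiv:2211.01235.
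\bibitem{LL} {\sc Lahti, P.} and {\sc Li, Y.}, Lipschitz numbers and fine differentiability on metric measure spaces, arXiv:2610.29359.
\bibitem{Martin} {\sc Martin, D. A.}, Borel determinacy, \emph{Ann. of Math.} {\bf 102} (1975), 363--371.
\bibitem{Nt} {\sc Ntalampekos, D.}, CNED sets: countably negligible for extremal distances, arXiv:2303.13187.
\bibitem{STT} {\sc Shulman, V. S., Todorov, I. G.} and {\sc Turowska, L.}, Closable multipliers, \emph{Integral Equations Operator Theory} {\bf 69} (2011), 29--62.
\end{thebibliography}

\end{document}
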